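\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\W{\mathcal{W}}
\def\fr{\mathfrak}
\def\ED{\operatorname{EDdeg}}
\def\Gr{\operatorname{Gr}}
\def\csm{c_{\rm SM}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf COUNTING THE SOLUTIONS OF RANK-ONE}
\vspace{2pt}
\centerline{\large\bf APPROXIMATION PROBLEMS: SKEW-SYMMETRIC}
\vspace{2pt}
\centerline{\large\bf TENSORS AND FLAG VARIETIES}
\vspace{.55cm}

\begin{quotation}
\small
\noindent {\it Abstract:}
Let $u$ be a general skew-symmetric tensor of order $k$ on $\R^n$. The
number of complex critical points of the Frobenius distance from $u$ to
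the decomposable tensors is the Euclidean distance degree of the
Grassmannian in its Pl\"ucker embedding. The corresponding numbers for
symmetric and for ordinary tensors are well known, but the
skew-symmetric case has remained open. We determine this degree, for all
$k$ and $n$, as a coefficient of an explicit rational function. More
generally, we obtain the Euclidean distance degree of every flag variety
of a real semisimple group from a linear recursion on the extreme
weights. For fixed $k \ge 4$ we show that the degree of the Grassmannian
grows like a constant times $(k-1)^{kn} n^{-(k^2-1)/2}$.

\vspace{9pt}
\noindent {\it Key words and phrases:}
Euclidean distance degree, Grassmannian, maximum likelihood degree,
Schubert cell, skew-symmetric tensor.
\end{quotation}

\section{Introduction}
\label{sec:intro}

Let $u \in \bigwedge^k \R^n$ be a skew-symmetric tensor, and give
$\bigwedge^k \R^n$ the Frobenius inner product
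$$
\langle x_1 \wedge \cdots \wedge x_k,\ y_1 \wedge \cdots \wedge y_k
\rangle = \det\big(x_i^\top y_j\big).
$$
The rank-one approximation problem is to find the decomposable tensor
$v = x_1 \wedge \cdots \wedge x_k$ which is nearest to $u$. In the
language of physics, one seeks the Slater determinant which best
approximates a real state of $k$ fermions. The decomposable tensors form
the cone over the Grassmannian $\Gr(k,n)$. For general $u$, the number
of nonzero complex critical points of $\langle u-v,u-v\rangle$ on this
cone does not depend on $u$. It is called the {\em Euclidean distance}
(or ED) {\em degree} (Draisma, {\it et al.}, 2016), and it measures the
algebraic complexity of the problem.

For the other classical kinds of tensor this number is known. The
theorem of Eckart and Young (1936) settles the case of matrices,
Cartwright and Sturmfels (2013) counted the eigenvectors of a symmetric
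tensor, and Friedland and Ottaviani (2014) treated all ordinary and
partially symmetric tensors. Ottaviani (2022) took up the problem for
the flag varieties of $SL_n$. He proved that the ED degree of a complete
flag variety equals its degree, and he recorded, in Section 3.1 of that
paper, that the ED degree of the Grassmannian for the Frobenius form is
unknown in general. The Chern class formula of Draisma, {\it et al.}
(2016, Theorem 5.8) applies to a generic quadratic form and here gives
only an upper bound. Aluffi and Harris (2018) expressed the ED degree of
any smooth projective variety as an Euler characteristic, but to
evaluate it one must control the intersection with the isotropic
quadric, which in our case is singular. The results of Lai, Lim, and Ye
(2025) and of Friedman, Ho\c{s}ten, and Rosana (2026) concern another
model of the Grassmannian, by symmetric matrices.

In this paper we follow the strategy by which Buot, Ho\c{s}ten, and
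Richards (2007) counted the solutions of the Behrens-Fisher likelihood
equations. They eliminated the nuisance parameters, recognized what
remained as the critical equations of a product of powers of
polynomials, and applied the theory of the maximum likelihood degree
(Catanese, {\it et al.}, 2006). This avoids the extraneous solutions
which arise when denominators are cleared. Their polynomials were
generic, whereas one of ours is a Gram determinant. We deal with this by
splitting the count among the Schubert cells and proving that, away from
its zeros, the Gram determinant has exactly one complex critical point
on each cell.

It costs nothing to treat also the cone of the tensors $v^{\otimes d}$,
where $v$ is decomposable and $d \ge 1$. Denote its ED degree by
$E_d(k,n)$, so that the problem above is to find $E_1(k,n)$. Let
\begin{equation}
\label{eq:P}
P(t_1,\ldots,t_k) = \sum_{\emptyset \ne S \subseteq \{1,\ldots,k\}}
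\big(d\,|S|-1\big) \prod_{i \in S} t_i .
\end{equation}

\begin{thm}
\label{thm:main}
For $1 \le k < n$ and $d \ge 1$, the degree $E_d(k,n)$ is the
coefficient of $t_1^{n-k} t_2^{n-k+1} \cdots t_k^{n-1}$ in the power
series expansion of
\begin{equation}
\label{eq:gf}
\frac{1}{1-P(t)} \ \prod_{i=1}^k \frac{1}{1-t_1 t_2 \cdots t_i} \
\prod_{1 \le i<j \le k} \frac{t_j-t_i}{1+2t_i+t_it_j} \, .
\end{equation}
\end{thm}

For instance, $E_1(3,n) = 6,\ 21,\ 81,\ 400$ for $n = 6,7,8,9$. The same
method gives the ED degree for every symmetry type of tensors, and
indeed for every real semisimple group. The terms in the next statement
are defined in Section \ref{sec:reduction}. For a split group, such as
$SL_n(\R)$, all weights are real.

\begin{thm}
\label{thm:flag}
Let $X \subset \PP(V)$ be a real flag variety with a Frobenius form, and
let $\W$ be the set of extreme weights of $V$. Define integers $e_w$,
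$w \in \W$, by
\begin{equation}
\label{eq:rec}
e_w = 1 - \sum_{\alpha} |w(\alpha^\vee)| \, e_{s_\alpha w},
\end{equation}
where the sum is over the positive roots $\alpha$ with
$w(\alpha^\vee) < 0$. Then
$$
\ED(X) = \sum_{w \in \W,\ w\ {\rm real}} |e_w| .
$$
\end{thm}

\section{Derivation of the critical equations}
\label{sec:reduction}

Let $V$ be the complexification of a real Euclidean space, let
$\langle\cdot,\cdot\rangle$ be the {\em bilinear} extension of the inner
product, and put $q(v) = \langle v,v\rangle$. Let $G \subset GL(V)$ be a
nontrivial connected semisimple group which acts irreducibly and is
stable under complex conjugation and under transposition,
$g \mapsto g^\top$. Then $G$ has a unique closed orbit
$X \subset \PP(V)$. If $X$ has a real point, we call it a {\em real flag
variety} and we call $q$ a {\em Frobenius form}. Every real semisimple
linear group is stable under transposition for some inner product
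(Mostow, 1955). The image of $SL_n$ acting on a Schur module, with the
inner product inherited from the tensor power, is an example. So is any
tensor product of examples. We write $m = \dim X$ and
$$
Q = \{q = 0\}, \qquad H_u = \{\langle u,\cdot\rangle = 0\}
\qquad \hbox{in } \PP(V).
$$

We need some standard structure theory (Knapp, 2002, Chapter VI). A
subscript $0$ marks a real Lie algebra or subspace, and omitting it
denotes complexification. Let $\fr{g}_0$ be the real part of the Lie
algebra of $G$, and let $\fr{k}_0$ consist of its skew-symmetric
elements. Let $\fr{a}_0$ be a maximal abelian subspace of its symmetric
elements, $\fr{m}_0$ the centralizer of $\fr{a}_0$ in $\fr{k}_0$, and
$\fr{t}_0$ a maximal abelian subspace of $\fr{m}_0$. Then
$\fr{h} = \fr{a} \oplus \fr{t}$ is the Lie algebra of a maximal torus
$T$. Order the roots lexicographically, taking $\fr{a}_0$ before
$\sqrt{-1}\,\fr{t}_0$, and let $B$ and $B^-$ be the corresponding
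opposite Borel subgroups. Then
\begin{equation}
\label{eq:decomp}
\fr{g} = \fr{n}^- \oplus \fr{m} \oplus \fr{a} \oplus \fr{n},
\qquad \fr{n}^- = \fr{n}^\top,
\end{equation}
where $\fr{n}$ is the sum of the root spaces of the positive roots which
do not vanish on $\fr{a}$. Each summand is stable under conjugation, and
the root spaces of the roots which vanish on $\fr{a}$ lie in $\fr{m}$.
By the Iwasawa decomposition, every element of the connected Lie group
$G_0$ with Lie algebra $\fr{g}_0$ has the form
\begin{equation}
\label{eq:iwasawa}
g = \kappa b, \qquad \kappa \in G \hbox{ orthogonal}, \quad b \in B^-.
\end{equation}

Let $\lambda$ be the highest weight of $V$. Its orbit $\W$ under the
Weyl group is the set of {\em extreme weights}. We call $w \in \W$
{\em real} if it vanishes on $\fr{t}$; for a split group,
$\fr{t} = 0$. For a root $\alpha$ with coroot $\alpha^\vee$ we have
$s_\alpha w = w - w(\alpha^\vee)\alpha$. Hence the weights on the right
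of (\ref{eq:rec}) are higher than $w$, and (\ref{eq:rec}) determines all
the $e_w$, beginning with $e_\lambda = 1$.

Let $\widehat X \subset V \setminus \{0\}$ be the cone over $X$. By
definition, $\ED(X)$ is the number of critical points of $q(u-v)$ on
$\widehat X$ for general $u \in V$. The scale of $v$ plays the part of a
nuisance parameter, and it is eliminated by the following well-known
step.

\begin{prop}
\label{prop:reduction}
For general $u \in V$, the function
\begin{equation}
\label{eq:phi}
\phi_u(x) = \langle u,x\rangle^2 \, q(x)^{-1}
\end{equation}
has exactly $\ED(X)$ critical points on $X \setminus (Q \cup H_u)$, and
all of them are nondegenerate.
\end{prop}

\begin{proof}
The pairs $(v,u)$ with $v \in \widehat X$ and
$u-v \perp T_v\widehat X$ form an affine bundle over $\widehat X$. This
bundle is smooth and irreducible, of dimension $\dim V$. Since $X$ has a
real point, the condition $q(v)=0$ defines a subvariety of smaller
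dimension. So, for general $u$, every critical point $v$ has
$q(v) \ne 0$, and by generic smoothness it is nondegenerate. Write
$v = tx$, where $x$ runs over a local section of $\widehat X \to X$ with
$q(x) \ne 0$. Completing the square gives
$$
q(u-tx) = q(u) - \phi_u(x) + q(x)s^2, \qquad
s = t - \frac{\langle u,x\rangle}{q(x)}.
$$
In the coordinates $(x,s)$ the critical equations are $s=0$ and
$d\phi_u = 0$, and the Hessian at a solution is block diagonal. Finally,
when $s=0$, we have $t \ne 0$ if and only if
$\langle u,x\rangle \ne 0$.
\end{proof}

\section{The Euclidean distance degree of a flag variety}
\label{sec:degree}

We look first at a small case, which shows where the difficulty lies.
Let $X = \Gr(k,n)$ and $d=1$, and let $L \subset \C^n$ be a
$k$-dimensional subspace whose Gram determinant is nonzero. The critical
equations say that the contraction of $u$ with any $k-1$ vectors of $L$
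lies in $L$. This condition makes sense for every $L$, and it is the
analog of the one used by Friedland and Ottaviani (2014). For $k=2$ it
says that $L$ is invariant under the skew-symmetric matrix $u$, so it
has $\binom{n}{2}$ solutions, one for each pair of eigenvectors. But the
Gram determinant is nonzero only when the two eigenvalues are opposite.
Thus $E_1(2,n) = \lfloor n/2 \rfloor$, and all the other solutions are
extraneous. For $k \ge 3$ there is in general no such normal form with
which to sort the solutions. We use instead the following result, which
never counts a point at which a denominator vanishes.

\begin{thm}
\label{thm:chks} {\rm (Catanese, {\it et al.}, 2006)}
Let $Z$ be a smooth projective variety of pure dimension $l$, and let
$D$ be a simple normal crossing divisor such that $Z \setminus D$ is
affine. Let $\phi$ be a rational function whose divisor has support
exactly $D$. Then $\phi$ has finitely many critical points on
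$Z \setminus D$, and their number, with multiplicities, is
$$
\int_Z c_l\big(\Omega^1_Z(\log D)\big) = (-1)^l \chi(Z \setminus D).
$$
\end{thm}

Here $\chi$ is the topological Euler characteristic. The point is that
$d\log\phi$ has a nonzero residue along each component of $D$, and so
has no zero on $D$ as a section of $\Omega^1_Z(\log D)$.

Call a pair $(A,\sigma)$ {\em admissible} if $A \subset X$ is smooth,
irreducible and locally closed, $\sigma$ is a homogeneous polynomial of
positive degree on $V$, and $A = \{x \in \bar A : \sigma(x) \ne 0\}$.
Such an $A$ is affine. Choose a smooth projective $Y \supset A$ such
that $D = Y \setminus A$ is a simple normal crossing divisor and the
inclusion of $A$ extends to a morphism $\pi: Y \to X$; then $D$ is the
zero set of $\pi^*\sigma$. The class
\begin{equation}
\label{eq:csm}
\csm(A) = \pi_* \, c\big(T_Y(-\log D)\big) \in H^*(X,\mathbb{Q})
\end{equation}
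is the Chern-Schwartz-MacPherson class of $A$ (Aluffi, 1999). It does
not depend on $Y$, and $\int_X \csm(A) = \chi(A)$. If the components of
$D$ are $D_i$, then $c(T_Y(-\log D)) = c(T_Y)/\prod_i (1+[D_i])$. We
define a symmetric pairing on $H^*(X,\mathbb{Q})$ by
$$
(\beta,\gamma) = \int_X \frac{\beta\,\gamma}{c(T_X)} \, .
$$

Part (a) of the next lemma is a case of a theorem of Sch\"urmann (2017).
The sign of the Euler characteristic which follows from part (b) was
obtained, by other means and in greater generality, by Sch\"urmann,
Simpson, and Wang (2023). We need the count itself, so we prove both
parts.

\begin{lemma}
\label{lem:count}
Let $(A_1,\sigma_1)$ and $(A_2,\sigma_2)$ be admissible, let
$r_i = \deg \sigma_i$, and let $l = \dim A_1 + \dim A_2 - m$. For all
$g$ in a dense Zariski open subset of $G$:
\begin{itemize}
\item[{\rm (a)}]
$\chi(A_1 \cap gA_2) = \big(\csm(A_1),\csm(A_2)\big)$;
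\item[{\rm (b)}] the function
$\sigma_1^{r_2}/(\sigma_2 \circ g^{-1})^{r_1}$ has exactly
$(-1)^l \chi(A_1 \cap gA_2)$ critical points on $A_1 \cap gA_2$, counted
with multiplicities.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $(Y_i,D_i,\pi_i)$ for $A_i$ as above, and let
$Z \subset Y_1 \times Y_2$ be the inverse image of the diagonal of
$X \times X$ under $\pi_1 \times g\pi_2$. Let $S_i$ be $Y_i$ or an
intersection of components of $D_i$. By the theorem of Kleiman (1974),
for general $g$ the restriction of $\pi_1 \times g\pi_2$ to each of the
finitely many products $S_1 \times S_2$ is transverse to the diagonal.
Hence $Z$ is empty or smooth of pure dimension $l$, and
$D_1 \times Y_2$ and $Y_1 \times D_2$ together cut on $Z$ a simple
normal crossing divisor $D$, no component of which lies in both. The
complement $Z \setminus D$ is the affine variety $A_1 \cap gA_2$. The
function in (b) has a zero along each component of $D$ of the first kind
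and a pole along each component of the second kind. So (b) follows from
Theorem \ref{thm:chks}.

Let $\rho: Z \to X$ be the natural map. The same transversality gives an
exact sequence
$$
0 \to T_Z(-\log D) \to
\big(T_{Y_1}(-\log D_1) \oplus T_{Y_2}(-\log D_2)\big)\big|_Z
\to \rho^* T_X \to 0 .
$$
It also shows that $[Z]$ is the pullback of the class of the diagonal.
Since $g$ acts trivially on cohomology, the projection formula yields
$$
\rho_* \, c\big(T_Z(-\log D)\big) = \csm(A_1)\,\csm(A_2)/c(T_X),
$$
and integration gives (a).
\end{proof}

We apply the lemma to Schubert cells. The weight space of each
$w \in \W$ is spanned by a single vector $v_w$, and the points $[v_w]$
are the fixed points of $T$ on $X$. Each of the families
$$
C_w = B[v_w], \qquad C^w = B^-[v_w] \qquad (w \in \W)
$$
is a decomposition of $X$ into affine spaces. Put
$\ell(w) = \dim C_w$, so that $\dim C^w = m - \ell(w)$. Let
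$\sigma_w(v)$ be the coefficient of $v_w$ in the weight decomposition of
$v$.

The pair $(C^w,\sigma_w)$ is admissible. Indeed, a vector over $C^w$ is
a nonzero multiple of $v_w$ plus terms of lower weight. So the boundary
of $C^w$ consists of cells $C^{y}$ with $y$ lower than $w$, and
$\sigma_w$ vanishes on these. In the same way, $(C_w,\sigma_w)$ is
admissible. The next lemma is the heart of the proof. Real critical
points of functions of this kind were studied by Duistermaat, Kolk, and
Varadarajan (1983); what we must show is that there are no further
complex ones.

\begin{lemma}
\label{lem:cell}
If $w$ is real, then $q/\sigma_w^2$ has exactly one critical point on
$C^w \setminus Q$, and this point is nondegenerate. If $w$ is not real,
then there is none.
\end{lemma}

\begin{proof}
Let $U^-$ be the unipotent radical of $B^-$. We identify $C^w$ with the
orbit $U^-v_w$, on which $\sigma_w = 1$. Let $v$ be a critical point of
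$q$ on this orbit with $q(v) \ne 0$, and define a linear form on
$\fr{g}$ by
$$
\psi(\xi) = \langle v,\xi v\rangle / \langle v,v\rangle .
$$
Since $v$ is critical, $\psi$ vanishes on $\fr{n}^-$. Since
$\psi(\xi^\top) = \psi(\xi)$, it vanishes also on $\fr{n}$ and on
$\fr{m} \subset \fr{k}$. By (\ref{eq:decomp}) it vanishes on every root
space, and therefore
\begin{equation}
\label{eq:stab}
\psi([\eta,\fr{g}]) = 0
\end{equation}
for all $\eta \in \fr{h}$.

We claim that any $\eta \in \fr{g}$ satisfying (\ref{eq:stab}) has $v$
as an eigenvector. Let $f = \langle v,\cdot\rangle \in V^*$, so that
$\psi(\xi) = f(\xi v)/f(v)$. In this form the claim involves only the
pair $([v],[f])$, and we are free to move the pair by an element of $G$.
The stabilizer of $[f]$ is the transpose of the stabilizer of $[v]$, so
it is parabolic. Thus $[f]$ lies in the unique closed orbit in
$\PP(V^*)$, and we may assume that $f = \sigma_\lambda$. As
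$f(v) \ne 0$, the point $[v]$ then lies in the open cell $C^\lambda$.
Since $B^-$ fixes $[\sigma_\lambda]$, we may assume further that
$v = v_\lambda$. Now $\psi$ equals $\lambda$ on $\fr{h}$ and is zero on
the root spaces. Testing (\ref{eq:stab}) on the root space of $-\alpha$
shows that $\eta$ has no component in the root space of $\alpha$ unless
$\lambda(\alpha^\vee) = 0$. Those root spaces annihilate $v_\lambda$,
and the claim follows.

We return to the original $v$. By the claim, $[v]$ is fixed by $T$, so
$v = v_w$. For $\eta \in \fr{t}$, skew-symmetry gives
$0 = \langle v_w,\eta v_w\rangle = w(\eta)\,q(v_w)$. Hence $w$ is real.

Conversely, let $w$ be real. Its weight space is defined by the real
equations $\fr{t}_0 v = 0$ and $\eta v = w(\eta)v$,
$\eta \in \fr{a}_0$. So we may take $v_w$ real, and then $q(v_w) > 0$.
If a root $\alpha$ vanishes on $\fr{a}$ then $\alpha^\vee \in \fr{t}$,
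so $w(\alpha^\vee) = 0$; since $w$ is extreme, the root space of
$\alpha$ annihilates $v_w$. Therefore $U^-v_w = \exp(\fr{n}^-)v_w$.
Every point of this orbit is $v_w+z$, where $z$ lies in the sum of the
eigenspaces of $\fr{a}$ other than the one containing $v_w$. Distinct
eigenspaces are orthogonal, so
$$
q(v_w+z) = q(v_w) + q(z).
$$
Thus $v_w$ is a critical point, and the Hessian there is the restriction
of $2q$ to $\fr{n}^- v_w$. This space is the complexification of a real
subspace, so the Hessian is nondegenerate.
\end{proof}

\begin{prop}
\label{prop:class}
We have
$$
\csm(X \setminus Q) = \sum_{w\ {\rm real}} (-1)^{m-\ell(w)}\,\csm(C_w).
$$
\end{prop}

\begin{proof}
We first recall the duality of Aluffi, {\it et al.} (2023). A general
$g \in G$ lies in $BB^-$, and then $C_w \cap gC^{y}$ is a translate of
$C_w \cap C^{y}$. The Euler characteristic of the latter is its number
of $T$-fixed points. By Lemma \ref{lem:count}(a),
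$$
\big(\csm(C_w),\csm(C^{y})\big) = \delta_{w,y} \qquad (w,y \in \W).
$$
Since $\dim H^*(X,\mathbb{Q}) = |\W|$, the classes $\csm(C_w)$ form a
basis, and the coefficient of $\csm(C_w)$ in $\csm(X \setminus Q)$ is
$\big(\csm(X \setminus Q),\csm(C^w)\big)$.

To compute this number, apply Lemma \ref{lem:count} to
$(X \setminus Q,q)$ and $(C^w,\sigma_w)$. Because $G_0$ is Zariski dense
in $G$, we may take the general element $g$ in $G_0$ and write
$g = \kappa b$ as in (\ref{eq:iwasawa}). The factor $b$ preserves $C^w$
and multiplies the restriction of $\sigma_w$ by a constant, while
$\kappa$ preserves $q$. So the critical points counted in Lemma
\ref{lem:count}(b) are the images under $\kappa$ of those in Lemma
\ref{lem:cell}, with the same multiplicities. The coefficient is
therefore $(-1)^{m-\ell(w)}$ if $w$ is real, and $0$ otherwise.
\end{proof}

Let $h \in H^2(X,\mathbb{Q})$ be the hyperplane class. The last
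ingredient is the Chevalley formula for the classes of Schubert cells,
of which we need only the non-equivariant case.

\begin{thm}
\label{thm:chevalley}
{\rm (Su, 2016; Aluffi, {\it et al.}, 2023, Section 9)}
For $w \in \W$,
$$
h \cdot \csm(C_w) = \sum_{\alpha > 0,\ w(\alpha^\vee) < 0}
|w(\alpha^\vee)| \, \csm(C_{s_\alpha w}).
$$
\end{thm}

\noindent {\em Proof of Theorem \ref{thm:flag}:}
Fix a general $u$. By Bertini's theorem $X \cap H_u$ is smooth, so
$\csm(X \setminus H_u) = c(T_X)/(1+h)$. Hence, for any class $\beta$,
\begin{equation}
\label{eq:hyper}
\big(\beta,\csm(X \setminus H_u)\big) = \int_X \frac{\beta}{1+h}\,.
\end{equation}
Apply Lemma \ref{lem:count} to $(X \setminus Q,q)$ and
$(X \setminus H_u,\langle u,\cdot\rangle)$. The function in part (b) is
$1/\phi_{\tilde u}$, where $\tilde u = (g^{-1})^\top u$, and for general
$g$ Proposition \ref{prop:reduction} applies to $\tilde u$. By
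(\ref{eq:hyper}) and Proposition \ref{prop:class},
\begin{equation}
\label{eq:sum}
\ED(X) = (-1)^m \int_X \frac{\csm(X \setminus Q)}{1+h}
= \sum_{w\ {\rm real}} (-1)^{\ell(w)} \int_X \frac{\csm(C_w)}{1+h}\,.
\end{equation}
Now $1/(1+h) = 1 - h/(1+h)$ and $\int_X \csm(C_w) = \chi(C_w) = 1$. So,
by Theorem \ref{thm:chevalley}, the integrals of $\csm(C_w)/(1+h)$,
$w \in \W$, satisfy the recursion (\ref{eq:rec}). Therefore
\begin{equation}
\label{eq:ew}
e_w = \int_X \frac{\csm(C_w)}{1+h}\,.
\end{equation}
Finally, apply Lemma \ref{lem:count} to $(C_w,\sigma_w)$ and
$(X \setminus H_u,\langle u,\cdot\rangle)$. It shows that
$(-1)^{\ell(w)} e_w$ is a number of critical points, so it equals
$|e_w|$. \hfill $\Box$

\medskip

\noindent {\em Proof of Theorem \ref{thm:main}:}
Here $G$ is the image of $SL_n$, the space $V$ is spanned by the tensors
$v^{\otimes d}$, and all weights are real. Let
$F_0 \subset F_1 \subset \cdots \subset F_n = \C^n$ be the flag fixed by
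$B$. The cells are indexed by the sequences $p$ with
$0 \le p_1 < \cdots < p_k \le n-1$. The cell $C_p$ consists of the
subspaces with a basis whose $i$th vector lies in
$F_{p_i+1} \setminus F_{p_i}$, and
$\ell(p) = \sum_i p_i - \binom{k}{2}$.

We evaluate (\ref{eq:ew}) on the compactification used by Aluffi and
Mihalcea (2009). Let $Y$ be the variety of chains
$0 = L_0 \subset L_1 \subset \cdots \subset L_k$ with $\dim L_j = j$ and
$L_j \subset F_{p_j+1}$. It is a tower of projective bundles
$\PP(F_{p_j+1}/L_{j-1})$. At the $j$th stage the condition
$L_j \subset F_{p_j}$ defines a bundle of hyperplanes $D_j$, possibly
empty, of class $x_j = c_1((L_j/L_{j-1})^*)$. The divisor
$D = \sum_j D_j$ has simple normal crossings, and the map which sends a
chain to $L_k$ takes $Y \setminus D$ isomorphically onto $C_p$. The
class $h$ pulls back to $d(x_1+\cdots+x_k)$, and the Euler sequences of
the tower give
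$$
c\big(T_Y(-\log D)\big) = \prod_{j} (1+x_j)^{p_j}
\prod_{i<j} \frac{1}{1+x_j-x_i}\,.
$$
The bundle $F_{p_j+1}/L_{j-1}$ has rank $p_j-j+2$ and total Segre class
$\prod_{i<j}(1-x_i)$. Hence the push-forward of a power series $f$ along
the $j$th stage is the coefficient of $x_j^{p_j}$ in
$f\prod_{i<j}(x_j-x_i)$. We apply this for $j=k,\ldots,1$, and then
replace each $x_j$ by $-x_j$. Writing $[x^p]$ for the coefficient of
$x_1^{p_1}\cdots x_k^{p_k}$, we obtain
$$
|e_p| = (-1)^{\ell(p)} e_p = [x^p]\
\frac{\prod_j (1-x_j)^{p_j}}{1-d(x_1+\cdots+x_k)}
\prod_{i<j} \frac{x_j-x_i}{1+x_i-x_j}\,.
$$

In one variable, the substitution $x = t/(1+t)$ in a residue shows that
$$
[x^r]\,(1-x)^r f(x) = [t^r]\,\frac{1}{1+t}\,f\Big(\frac{t}{1+t}\Big).
$$
We make this substitution in every variable. Since
\begin{equation}
\label{eq:oneminusP}
\Big(1 - d\sum_{j} \frac{t_j}{1+t_j}\Big)\prod_j (1+t_j) = 1-P(t),
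\end{equation}
the result is
\begin{equation}
\label{eq:ep}
|e_p| = [t^p]\ \frac{1}{1-P(t)} \prod_{i<j}
\frac{t_j-t_i}{1+2t_i+t_it_j}\,.
\end{equation}
By (\ref{eq:sum}), $E_d(k,n) = \sum_p |e_p|$. Put
$p_i = n-k+i-1-r_i$. The conditions $p_1 < \cdots < p_k \le n-1$ become
$r_1 \ge \cdots \ge r_k \ge 0$. The condition $p_1 \ge 0$ may be
dropped, because the coefficient in (\ref{eq:ep}) is zero when it fails.
The sum of the monomials $t^r$ over these $r$ is
$\prod_i (1-t_1\cdots t_i)^{-1}$, which gives (\ref{eq:gf}).
\hfill $\Box$

\begin{rmk}{\rm
The last proof applies unchanged to a product of Grassmannians, and so
to tensors which are skew-symmetric in several groups of indices. One
takes a block of variables for each factor and forms the two products in
(\ref{eq:gf}) within each block. There is a single polynomial $P$, in
all the variables, with $d\,|S|$ replaced by $\sum_{i\in S} d_i$, where
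$d_i$ is the degree attached to the block of $t_i$. When every block has
one variable we recover the count of Friedland and Ottaviani (2014), as
a generating function of the kind given by Ekhad and Zeilberger (2016).

Non-split groups also arise naturally. The group $SL_n(\C)$, regarded as
a real group, acts on the Hermitian operators on $\bigwedge^k\C^n$. Here
$X = \Gr(k,n) \times \Gr(k,n)$, and its real points are the complex
Slater determinants. The extreme weights are indexed by pairs
$(p,\tilde p)$, and the real ones are those with $\tilde p = p$. So in
this case Theorem \ref{thm:flag} is a sum along the diagonal.}
\end{rmk}

\section{Computations and a large dimension result}
\label{sec:computations}

For numerical work the recursion is more convenient than the generating
function. Regard $p$ as a $k$-element set of nonnegative integers. Then
(\ref{eq:rec}) reads
\begin{equation}
\label{eq:recgr}
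e_p = 1 - d \sum_{\tilde p} e_{\tilde p},
\end{equation}
where $\tilde p$ runs over the sets obtained from $p$ by replacing one
element with a smaller nonnegative integer not in $p$. For $k=3$, $n=6$
and $d=1$, the only nonzero terms are
$$
e_{012} = e_{034} = e_{135} = e_{245} = 1, \qquad e_{345} = -2,
$$
so that $E_1(3,6) = 6$. Table 1 lists further values obtained from
(\ref{eq:recgr}).

\begin{table}[!h]
\caption{ED degrees of Grassmannians for the Frobenius form}
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$(k,n)$ & $(3,6)$ & $(3,7)$ & $(3,8)$ & $(3,9)$ & $(4,8)$ \\
\hline
$E_1(k,n)$ & 6 & 21 & 81 & 400 & 366 \\
\hline
\end{tabular}
\end{center}
\end{table}

The known cases provide checks. For $k=1$ we find $e_{\{j\}} = (1-d)^j$,
and hence the number $\sum_{j<n}(d-1)^j$ of Cartwright and Sturmfels
(2013). For $k=2$ and $d=1$, the nonzero terms are
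$e_{\{2j,2j+1\}} = 1$, and we recover $\lfloor n/2 \rfloor$. For the
complete flag variety of $SL_3$ in the adjoint representation,
(\ref{eq:rec}) gives the values $1,0,0,1,1,-3$. The ED degree is
therefore $6$, in agreement with Ottaviani (2022).

Table 1 suggests rapid growth in $n$. The next theorem gives the exact
order; for ordinary cubical tensors the corresponding result is due to
Pantone (2017). Our hypothesis excludes the case $k=3$, $d=1$, in which
further poles of (\ref{eq:gf}) enter the polydisc used in the proof, and
we make no asymptotic claim for that case.

\begin{thm}
\label{thm:asymptotic}
Fix $k \ge 2$ and $d \ge 1$ with $dk \ge 4$. There is a constant
$C_{k,d} > 0$ such that, as $n \to \infty$,
$$
E_d(k,n) \sim C_{k,d} \, (dk-1)^{kn} \, n^{-(k^2-1)/2}.
$$
\end{thm}

\begin{proof}
We use the smooth point method of Pemantle and Wilson (2002). Put
$N = n-1$, $\tau = 1/(dk-1)$, $\Delta(t) = \prod_{i<j}(t_j-t_i)$, and
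$$
\Psi_0 = \frac{\prod_i t_i^{k-i}}{\prod_{i<j}(1+2t_i+t_it_j)}\,,
\qquad
\Psi_1 = \frac{\Psi_0}{\prod_i (1-t_1\cdots t_i)}\,.
$$
For $\nu = 0,1$, let $a_\nu(N)$ be the coefficient of
$(t_1\cdots t_k)^N$ in $\Delta\Psi_\nu/(1-P)$. Then
$a_1(N) = E_d(k,n)$, while by (\ref{eq:ep}) the number $a_0(N)$ is the
single term $|e_p|$ with $p = (n-k,\ldots,n-1)$. Thus
\begin{equation}
\label{eq:compare}
a_1(N) \ge a_0(N) \ge 0 .
\end{equation}
Since $\tau \le 1/3$, each $\Psi_\nu$ is holomorphic on a polydisc of
radius greater than $\tau$. Averaging over permutations of the
variables, we may replace $\Delta\Psi_\nu$ by $\Delta^2 S_\nu$, where
$$
S_\nu = \frac{1}{k!\,\Delta} \sum_{\pi} \operatorname{sgn}(\pi)\,
\Psi_\nu(t_{\pi(1)},\ldots,t_{\pi(k)})
$$
is holomorphic on the same polydisc.

Write $z = (t_1,\ldots,t_{k-1})$, $P = P_0(z) + t_kP_1(z)$, and
$\varphi = P_1/(1-P_0)$. By (\ref{eq:oneminusP}),
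$P(\tau,\ldots,\tau) = 1$. As $P$ has nonnegative coefficients,
$\varphi$ is a series with nonnegative coefficients which converges
beyond radius $\tau$, and $\varphi(\tau,\ldots,\tau) = 1/\tau$. On the
torus $t_j = \tau e^{{\rm i}\theta_j}$, $j<k$, the function
$\omega(\theta) = \tau\varphi(z)$ is therefore the characteristic
function of a probability distribution on $\Z^{k-1}$. Differentiating
$P(z,1/\varphi(z)) = 1$ and using the symmetry of $P$, we see that the
mean is $(1,\ldots,1)$. Because $d(k-1) \ge 2$, the polynomial $P_1$
contains the monomial $t_1\cdots t_{k-1}$ and its quotient by each
single variable. Hence the covariance matrix $\Gamma$ is positive
definite, and $|\omega(\theta)| < 1$ for all nonzero
$\theta \in [-\pi,\pi]^{k-1}$.

Let $\Phi = \Delta^2 S_\nu/(1-P_0) = \sum_j \Phi_j(z)\,t_k^j$. On the
torus, $\Phi_j = O(R^{-j})$ for some $R > \tau$. The coefficient of
$t_k^N$ in $\Phi/(1-t_k\varphi)$ is
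$\sum_{j \le N} \Phi_j\varphi^{N-j}$. Fix a small $\epsilon > 0$. For
$|\theta| \ge \epsilon$ this sum is exponentially smaller than
$\tau^{-N}$, and for $|\theta| < \epsilon$ it equals
$\varphi^N \Phi(z,1/\varphi) + O(R^{-N})$. Put
$\theta_k = -(\theta_1+\cdots+\theta_{k-1})$. By Cauchy's formula, up to
an exponentially small error,
$$
\tau^{kN} a_\nu(N) = \frac{1}{(2\pi)^{k-1}} \int_{|\theta|<\epsilon}
\big(\omega(\theta)e^{{\rm i}\theta_k}\big)^N \,
\Phi(z,1/\varphi)\,d\theta .
$$
Near $\theta = 0$ we have
\begin{align*}
\omega(\theta)e^{{\rm i}\theta_k}
&= \exp\big(-\tfrac12\theta^\top\Gamma\theta + O(|\theta|^3)\big), \\
\Delta(z,1/\varphi)^2
&= ({\rm i}\tau)^{k(k-1)} \Delta(\theta_1,\ldots,\theta_k)^2
+ O\big(|\theta|^{k(k-1)+1}\big).
\end{align*}
Replacing $\theta$ by $\theta/\sqrt N$ and using dominated convergence,
we obtain
\begin{equation}
\label{eq:limit}
\lim_{N\to\infty} N^{(k^2-1)/2}\,\tau^{kN} a_\nu(N)
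= K\,S_\nu(\tau,\ldots,\tau).
\end{equation}
The constant $K$ does not depend on $\nu$. It is a nonzero multiple of
the integral of $\Delta(\theta_1,\ldots,\theta_k)^2$ against a Gaussian
density on $\R^{k-1}$, so $K \ne 0$.

By (\ref{eq:compare}) and (\ref{eq:limit}), it remains only to show that
$S_0(\tau,\ldots,\tau) \ne 0$. The function
$k!\,S_0\prod_{i \ne j}(1+2t_i+t_it_j)$ is the quotient by $\Delta$ of
the antisymmetrization of
$$
\prod_i t_i^{k-i} \prod_{i<j}(1+2t_j+t_it_j).
$$
It is therefore a polynomial with integer coefficients, and its part of
highest degree is $\pm(t_1\cdots t_k)^{k-1}$. Its restriction to
$t_1 = \cdots = t_k$ has leading coefficient $\pm 1$, so every rational
root of that restriction is an integer. Since $0 < \tau < 1$ is
rational, it is not a root.
\end{proof}

\bigskip

\noindent{\large\bf References}
\begin{description}

\item
Aluffi, P. (1999). Differential forms with logarithmic poles and
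Chern-Schwartz-MacPherson classes of singular varieties.
{\it C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 329}, 619--624.

\item
Aluffi, P. and Harris, C. (2018). The Euclidean distance degree of
smooth complex projective varieties. {\it Algebra Number Theory}
{\bf 12}, 2005--2032.

\item
Aluffi, P. and Mihalcea, L. C. (2009). Chern classes of Schubert cells
and varieties. {\it J. Algebraic Geom.} {\bf 18}, 63--100.

\item
Aluffi, P., Mihalcea, L. C., Sch\"urmann, J., and Su, C. (2023). Shadows
of characteristic cycles, Verma modules, and positivity of
Chern-Schwartz-MacPherson classes of Schubert cells.
{\it Duke Math. J.} {\bf 172}, 3257--3320.

\item
Buot, M.-L. G., Ho\c{s}ten, S., and Richards, D. St. P. (2007). Counting
and locating the solutions of polynomial systems of maximum likelihood
equations, II: The Behrens-Fisher problem. {\it Statist. Sinica}
{\bf 17}, 1343--1354.

\item
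Cartwright, D. and Sturmfels, B. (2013). The number of eigenvalues of a
tensor. {\it Linear Algebra Appl.} {\bf 438}, 942--952.

\item
Catanese, F., Ho\c{s}ten, S., Khetan, A., and Sturmfels, B. (2006). The
maximum likelihood degree. {\it Amer. J. Math.} {\bf 128}, 671--697.

\item
Draisma, J., Horobe\c{t}, E., Ottaviani, G., Sturmfels, B., and Thomas,
R. R. (2016). The Euclidean distance degree of an algebraic variety.
{\it Found. Comput. Math.} {\bf 16}, 99--149.

\item
Duistermaat, J. J., Kolk, J. A. C., and Varadarajan, V. S. (1983).
Functions, flows and oscillatory integrals on flag manifolds and
conjugacy classes in real semisimple Lie groups.
{\it Compositio Math.} {\bf 49}, 309--398.

\item
Eckart, C. and Young, G. (1936). The approximation of one matrix by
another of lower rank. {\it Psychometrika} {\bf 1}, 211--218.

\item
Ekhad, S. B. and Zeilberger, D. (2016). On the number of singular vector
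tuples of hyper-cubical tensors. {\tt arXiv:1605.00172}.

\item
Friedland, S. and Ottaviani, G. (2014). The number of singular vector
tuples and uniqueness of best rank-one approximation of tensors.
{\it Found. Comput. Math.} {\bf 14}, 1209--1242.

\item
Friedman, H., Ho\c{s}ten, S., and Rosana, A. (2026). Euclidean distance
optimization within the Grassmannian. {\tt arXiv:2610.02018}.

\item
Kleiman, S. L. (1974). The transversality of a general translate.
{\it Compositio Math.} {\bf 28}, 287--297.

\item
Knapp, A. W. (2002). {\it Lie Groups Beyond an Introduction}, second
edition. Birkh\"auser, Boston.

\item
Lai, Z., Lim, L.-H., and Ye, K. (2025). Euclidean distance degree in
manifold optimization. {\tt arXiv:2502.10336}.

\item
Mostow, G. D. (1955). Self-adjoint groups. {\it Ann. of Math.}
{\bf 62}, 44--55.

\item
Ottaviani, G. (2022). The critical space for orthogonally invariant
varieties. {\it Vietnam J. Math.} {\bf 50}, 615--622.
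{\tt arXiv:2104.14998}.

\item
Pantone, J. (2017). The asymptotic number of simple singular vector
tuples of a cubical tensor. {\it Online J. Anal. Comb.} {\bf 12}.

\item
Pemantle, R. and Wilson, M. C. (2002). Asymptotics of multivariate
sequences, I: Smooth points of the singular variety.
{\it J. Combin. Theory Ser. A} {\bf 97}, 129--161.

\item
Sch\"urmann, J. (2017). Chern classes and transversality for singular
spaces. {\it Singularities in Geometry, Topology, Foliations and
Dynamics}, pp. 207--231. Birkh\"auser, Basel.

\item
Sch\"urmann, J., Simpson, C., and Wang, B. (2023). A new generic
vanishing theorem on homogeneous varieties and the positivity conjecture
for triple intersections of Schubert cells. {\tt arXiv:2303.13833}.

\item
Su, C. (2016). Equivariant quantum cohomology of cotangent bundle of
$G/P$. {\it Adv. Math.} {\bf 289}, 362--383.

\end{description}

\end{document}
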